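\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\def\R{\mathbb R} \def\S{\mathbb S} \def\E{\mathbb E} \def\P{\mathbb P}
\def\M{\mathcal M} \def\G{\mathcal G} \def\LL{\mathcal L} \def\N{\mathcal N}
\def\X{\mathcal X} \def\U{\mathcal U} \def\I{\mathcal I}
\def\p{\partial} \def\f{\varphi} \def\e{\varepsilon} \def\s{\sigma}
\def\Ric{{\rm Ric}} \def\Ein{{\rm Ein}}
\def\proof{\noindent\underline{Proof}\quad}
\def\fin{\ $\diamond$\par\medskip}

\begin{document}

\title{\bf Trapped Surfaces and Improbable Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penrose's theorem produces one incomplete light ray. We ask how many there must be, and
whether a freely falling or randomly accelerated observer must run a positive risk of meeting
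the singularity. In dimension $1+d$, the incomplete light rays always have positive
$d$-dimensional Hausdorff measure. This bound is optimal, and the risk can be zero. For every
$d\ge3$ we construct an open set of space-times which satisfy Penrose's hypotheses, together
with the strong and dominant energy conditions, and in which the relativistic diffusion lives
forever, almost every causal geodesic is future complete, and every event has a future of
infinite volume.
\end{abstract}

\section{Introduction}

A globally hyperbolic space-time with a non-compact Cauchy hypersurface, which obeys the null
energy condition and contains a trapped surface, has a future incomplete light ray. This is
Penrose's theorem [P]. Like the theorem of Hawking and Penrose [H-P], it does not say which
observers are affected; see [Se] for a review of what these results leave undecided.

The relativistic diffusion gives this question a precise form. It was defined by Dudley [D] in
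flat space, and by Franchi and Le Jan [F-LJ1], [F-LJ2] on any Lorentz manifold, by adding a
vertical Brownian noise to the geodesic flow of the frame bundle. In the Schwarzschild space it
reaches the singularity with positive probability [F-LJ2]. Bailleul [B] proposed to call a
space-time singular when the diffusion can have a finite lifetime. He obtained two such
singularity theorems, from conditions on the variation of the Ricci tensor along geodesics, and
pointed out that the classical arguments do not show which geometric features cause explosion.
In a related direction, Garc\'{\i}a-Heveling [GH] showed that hypotheses of Hawking's type force
some event to have a future of finite volume, and raised the question of a counterpart for
Penrose's theorem.

Does a trapped surface, then, force the diffusion to explode, or a non-negligible set of
geodesics to be incomplete, or a future to have finite volume? Under Hawking's cosmological
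hypotheses all timelike curves issued from a slice have bounded length, so that every observer is
affected. Without global hyperbolicity it is classical that very few may be: in the maximal
extension of the Kerr space only equatorial geodesics meet the ring [C]. But there the
globally hyperbolic region ends at a Cauchy horizon, through which an open set of geodesics
leaves. So this example does not decide the matter under Penrose's hypotheses.

We show that the answer to all three questions is negative, and we determine how small the set
of incomplete light rays can be.

In Section \ref{sec.crit} we prove a completeness criterion which applies at once to the
diffusion, to timelike geodesics and to null geodesics. It rests on the frame bundle construction
of [F-LJ1]: the noise acts by boosts, so it preserves the Liouville measure, and its effect on
the energy is bounded during a finite proper time.

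In Section \ref{sec.rays} we get the positive result. Under Penrose's hypotheses, the incomplete
light rays have Hausdorff dimension at least $d$ in the $(2d-1)$-dimensional manifold of all
light rays (Theorem \ref{the.dim}).

In Section \ref{sec.ex} we build a space-time in which this dimension is exactly $d$. It obeys
the strong, dominant and generic conditions. For it and for all nearby metrics, symmetric or not,
the diffusion almost surely lives forever, almost every causal geodesic is future complete, and
all futures have infinite volume (Theorem \ref{the.main}). Hence neither the usual stronger
energy conditions nor a genericity assumption can give a probabilistic or a volume version of
Penrose's theorem.

\section{A completeness criterion}\label{sec.crit}

Let $(\M,g)$ be a smooth, connected, oriented and time-oriented Lorentz manifold, of dimension
$1+d$ and signature $(+,-,\dots,-)$. Causal vectors are non-zero by convention. We write
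$T^1\M$ and $T^0\M$ for the bundles of future unit vectors and of future null vectors.

We recall the construction of [F-LJ1]. On the bundle of direct pseudo-orthonormal frames
$u=(\xi;e_0,\dots,e_d)$ with $e_0$ future directed, let $H_0,\dots,H_d$ and $V_{kl}$
($0\le k<l\le d$) be the canonical horizontal and vertical vector fields. Given $\s>0$ and a
Brownian motion $w$ in $\R^d$, solve
$$ (*)\qquad du_s=H_0(u_s)\,ds+\s\sum_{j=1}^dV_{0j}(u_s)\circ dw^j_s\,. $$
The projection $Z_s=(\xi_s,\dot\xi_s)=(\xi_s,e_0(s))$ is the relativistic diffusion. Its
generator is
$$ \G=\LL_0+\tfrac{\s^2}{2}\,\Delta_v\,, $$
where $\LL_0$ generates the geodesic flow and $\Delta_v$ is the Laplacian of the fibres of
$T^1\M$. Since $SO_d$ is compact, $u$ and $Z$ have the same lifetime $\zeta$. Since
$V_{0j}^2e_0=e_0$, any function $E$ which is linear in the velocity satisfies
\begin{equation}\label{f.lin}
\Delta_vE=d\times E\,.
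\end{equation}

We treat three motions together: the diffusion on $\X=T^1\M$, the geodesic flow on $\X=T^1\M$,
and the geodesic flow on $\X=T^0\M$. In the last two cases $\s=0$, $\G=\LL_0$, and $\zeta$ is the
future affine length. The law of the motion started at $z\in\X$ is $\P_z$.

Let $\mu$ be the Liouville measure of $\X$. In coordinates $(t,x^1,\dots,x^d)$ such that $dt$ is
timelike and $t$ increases to the future, set $\dot t=dt(v)$ and $p_i=g(v,\p/\p x^i)$. Then
\begin{equation}\label{f.liou}
\dot t\;d\mu=dt\;dx^1\cdots dx^d\;dp_1\cdots dp_d\,.
\end{equation}
``Almost every geodesic'' refers to $\mu$, or equivalently to any smooth positive measure on $\X$.

\begin{lem}\label{lem.sub}
For each of the three motions, each $s\ge0$ and each Borel function $F\ge0$,
$$ \int_\X\E_z\big[F(Z_s)\,1_{\{s<\zeta\}}\big]\,\mu(dz)\le\int_\X F\,d\mu\,. $$
\end{lem}

\proof For $\s=0$ this is Liouville's theorem. Let $\s>0$. The fields $H_j,V_{kl}$ parallelize
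the frame bundle, and the volume that they define projects onto a constant multiple of $\mu$. Up
to sign, the divergence of one of these fields is the trace, in this basis, of the bracket with
that field. This trace vanishes for $H_0$, since $[H_0,H_j]$ is vertical and $[H_0,V_{kl}]$ is
horizontal. It vanishes for $V_{kl}$, since $so(1,d)$ acts without trace on itself and on
$\R^{1,d}$.

Almost surely, the local flow $u_0\mapsto u_s$ of $(*)$ is a diffeomorphism from the open set
$\{\zeta(u_0)>s\}$ onto its image [K]. The logarithm of its Jacobian is the Stratonovich integral
of the above divergences, hence is $0$. It remains to change variables and take expectations. \fin

The next statement combines a Lyapunov function with an estimate of phase volume. The first
ingredient is Khasminskii's test. The second goes back to Saari's proof that collisions are
improbable in celestial mechanics [Sa]. Other non-explosion criteria for the relativistic
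diffusion, of Lyapunov type and of volume growth type, are due to Bailleul and Franchi [B-F].

\begin{prop}\label{pr.crit}
Let $t$ be a smooth function on $\M$, with timelike gradient and increasing to the future. Assume
that any future causal curve $(\xi_s)_{0\le s<s_1}$ along which $t$ is bounded is relatively
compact. Let $Y\ge0$ be a smooth function on $\X$ such that:

$(a)$ \ $\G Y\le\lambda Y$ for some constant $\lambda\ge0$;

$(b)$ \ for any $K$, the set $\{Y\le K\}$ is bounded in $T\M$ above each compact subset of $\M$;

$(c)$ \ for any $K$, \ $\int_{\{Y\le K,\ \dot t>1\}}\dot t\;d\mu<\infty$.

\noindent Then $\P_z(\zeta=\infty)=1$ for $\mu$-almost every $z$. If $\s>0$, this holds for every $z$.
\end{prop}

\proof By $(a)$, the process $e^{-\lambda s}Y(Z_s)$, stopped on leaving a compact set, is a
non-negative supermartingale. The maximal inequality gives
$\P_z\big(\sup_{s<\zeta}e^{-\lambda s}Y(Z_s)>K\big)\le Y(z)/K$. Thus, for every $z$,
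\begin{equation}\label{f.bound}
\sup_{s<\zeta}Y(Z_s)<\infty\qquad\hbox{almost surely on }\{\zeta<\infty\}\,.
\end{equation}

Set $F_K=\dot t\;1_{\{Y\le K,\ \dot t>1\}}$. By Lemma \ref{lem.sub} and $(c)$, for all integers
$K$ and $N$,
$$ \int_\X\E_z\Big[\int_0^{N\wedge\zeta}F_K(Z_s)\,ds\Big]\,\mu(dz)\le N\int_\X F_K\,d\mu<\infty\,. $$
So for $\mu$-almost every $z$ all the inner integrals are $\P_z$-almost surely finite. Fix such a
$z$. On $\{\zeta<\infty\}$, choose $K$ larger than the supremum in (\ref{f.bound}). For $s<\zeta$
we get
$$ t(\xi_s)-t(\xi_0)\le\zeta+\int_0^\zeta F_K(Z_{s'})\,ds'<\infty\,. $$
Hence $\xi_s$ stays in a compact set, and by $(b)$ the velocity stays bounded. This is impossible
for a maximal solution with a finite lifetime. So $\P_z(\zeta<\infty)=0$.

Finally let $\s>0$. The brackets $[V_{0j},V_{0k}]$, $[V_{0j},H_0]$ and $[V_{0j},[V_{0j},H_0]]$
give, up to sign, $V_{jk}$, $H_j$ and $H_0$. By H\"ormander's theorem [H\"o], applied to the
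forward equation, the law of $Z_s$ on $\{s<\zeta\}$ is absolutely continuous with respect to $\mu$
for almost every $s>0$, whatever $z$. For such $s$, the Markov property yields
$\P_z(\zeta<\infty)=\P_z(\zeta\le s)$, which goes to $0$ with $s$. \fin

\section{The light rays lost near a trapped surface}\label{sec.rays}

A {\it trapped surface} is a compact spacelike submanifold of codimension 2, without boundary,
whose two future null expansions are negative everywhere. {\it Penrose's hypotheses} are the
following: $\M$ is globally hyperbolic with non-compact Cauchy hypersurfaces, $\Ric(v,v)\ge0$ for
all null $v$, and $\M$ contains a trapped surface.

We use his theorem in the form that its proof gives ([P], [H-E, Section 8.2]): {\it under these
hypotheses, for any trapped surface $S$, at least one of the future null geodesics which leave $S$
orthogonally is future incomplete.} Indeed, otherwise all of them reach a focal point, and the
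boundary of the future of $S$ is compact, which the Cauchy hypersurfaces forbid.

Let $\N$ be the set of light rays, that is, of inextendible unparametrized null geodesics. It is a
manifold of dimension $2d-1$, which can be identified with the unit tangent bundle of a smooth
spacelike Cauchy hypersurface. The natural map from the bundle of future null directions onto $\N$
is a submersion [L]. Let $\I\subset\N$ be the set of future incomplete rays. Hausdorff measures
are taken for any Riemannian metric on $\N$.

\begin{theo}\label{the.dim}
Let $d\ge2$. Under Penrose's hypotheses, $\I$ has positive $d$-dimensional Hausdorff measure.
\end{theo}

\proof Let $S$ be a trapped surface. By compactness there is a linear family $(X_a)_{a\in\R^N}$ of
compactly supported vector fields whose 1-jets take every value at each point of $S$. Let $S_a$ be
the image of $S$ under the time-one map of $X_a$. For $a$ in a small ball $B$ around $0$, the
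surface $S_a$ is trapped.

The future null directions normal to $S$ form a compact manifold $\Lambda$ of dimension $d-1$.
Each of them is continued smoothly in $a$ to a null direction normal to $S_a$. Taking the
corresponding light ray, we obtain a smooth map $\Phi:B\times\Lambda\to\N$, and
$\Phi(\{a\}\times\Lambda)$ is the set of rays normal to $S_a$.

We claim that $\Phi$ is a submersion, if $B$ is small enough. By compactness it suffices to check
this at $a=0$ and at a given null normal $\ell\in T_\xi\M$. As $X_a(\xi)$ is arbitrary, varying $a$
moves the base point in any direction. If $X_a(\xi)=0$, the first variation $\ell'$ of the normal
is determined modulo $\ell$ by
$$ g(\ell',\ell)=0\,,\qquad g(\ell',b)=-g(\ell,\nabla_bX_a)\quad\hbox{for }b\in T_\xi S\,. $$
The right hand side is an arbitrary linear form in $b$, and $T_\xi S$ is isomorphic to
$\ell^\perp/\R\ell$. So the null direction at $\xi$ can be moved arbitrarily too. The claim follows.

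Locally, $\Phi$ is therefore a projection with fibre a cube of dimension
$(N+d-1)-(2d-1)=N-d$. Suppose that $\I$ has zero $d$-dimensional measure. Cover it by balls of
radii $\rho_i$, with $\sum\rho_i^d$ arbitrarily small. The product of the $i$-th ball with the cube
is covered by $O(\rho_i^{d-N})$ balls of radius $\rho_i$. Hence $\Phi^{-1}(\I)$ has zero
$N$-dimensional measure, and so has its projection to $B$. But this projection is the whole of
$B$, by Penrose's theorem applied to each $S_a$. This is a contradiction. \fin

\section{Example of a space-time with two horns}\label{sec.ex}

Fix $d\ge3$ and set $n=d-1$. On $\M=\{(t,x,\theta)\in\,]0,\infty[\,\times\R\times\S^n\}$ we consider
$$ g=e^{2\f}\,(dt^2-dx^2)-r^2\,|d\theta|^2\,,\qquad r=\e\,e^{\psi}\,, $$
$$ \f(t,x)=\int_0^th-\int_0^xm\,,\qquad\psi(t,x)=\int_0^tk-\int_0^xy\,. $$
There are three small positive parameters $\eta,\delta,\e$, chosen in this order, with
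$\delta\le1/4$. The functions of time are
$$ h(t)=\eta\,(1+3n\,e^{-t})\,,\qquad k(t)=\eta\,\big(\tfrac{99}{100}-2\,e^{-t}\big)\,. $$
The functions $y$ and $m$ of $x$ are defined by
$$ q=\delta\,(1+y^2)^{1/4}\,,\qquad y'=\tfrac54\,(1+y^2)(1-q)\,,\quad y(0)=0\,,\qquad
m=\tfrac23\,q\,y\,. $$

Let $c=\sqrt{\delta^{-4}-1}$ be the positive value of $y$ at which $q=1$. It is a simple zero of
the right hand side of the differential equation. So $y$ is odd and increasing, $0<q<1$, and $y$ and
$m$ converge exponentially fast to $\pm c$ and $\pm\frac23c$ as $x\to\pm\infty$. Setting
$\varrho:=r\,e^{-\f}$, we thus have $\varrho\le\e$ and
\begin{equation}\label{f.size}
e^{2\f}\asymp\exp\big(2\eta t-\tfrac43\,c\,|x|\big)\,,\qquad
\varrho\asymp\exp\big(-\tfrac1{100}\,\eta t-\tfrac13\,c\,|x|\big)\,.
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants on $\M$.

Each end $x\to\pm\infty$ is a horn, in which $r$ goes to $0$ faster than the lapse $e^\f$. Radial
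rays reach its tip, while a particle with angular momentum is turned back. Repulsive singularities
of a similar kind are known from extremal dilaton black holes [H-W]. The slow expansion makes room
for the strong energy condition, and the terms in $e^{-t}$ contract the sphere $x=0$ for a while.
The smallness of $\e$ gives the dominant energy condition, with a matter content close to a cloud
of radial strings [Le].

\begin{lem}\label{lem.prof}
For all $x\in\R$ we have $m'\ge0$ and
$$ y'-y^2+2my\ \ge\ \tfrac18\,(1+y^2)\,,\qquad 2my-m'\ \ge\ \tfrac1{24}\,q\,y^2-3\delta\,. $$
\end{lem}

\proof We have $y'-y^2+2my=\frac54(1-q)+(\frac14+\frac q{12})\,y^2$. This gives the first bound if
$y^2\ge1$. If $y^2\le1$ it gives it too, because then $q\le\frac12$. Next,
$$ m'=\tfrac23\,q\,\Big(1+\frac{y^2}{2(1+y^2)}\Big)\,y'\,,\qquad\hbox{so that}\qquad
0\le m'\le q\,y'\le\tfrac54\,q\,(1+y^2)\,. $$
Hence $2my-m'\ge\frac1{24}qy^2+q\,(\frac1{24}y^2-\frac54)$. The last term is non-negative if
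$y^2\ge30$. Otherwise it is at least $-\frac54\,31^{1/4}\delta\ge-3\delta$. \fin

Let $\Ein=\Ric-\frac12\,{\rm Scal}\;g$ be the Einstein tensor. We say that a metric satisfies the
{\it strict energy conditions} if
$$ \Ric(v,v)>0\quad\hbox{and}\quad\Ein(v,\tilde v)>0\qquad
\hbox{for all future causal }v,\tilde v\hbox{ at the same point.} $$
These imply the null, weak, strong and dominant energy conditions, and also the generic condition
of [H-P].

\begin{prop}\label{pr.curv}
If $\eta$ is small enough, $\delta=\eta^2/300$, and $\e$ is small enough, then $g$ satisfies the
strict energy conditions, and the sphere $S=\{t=\frac12\,,\ x=0\}$ is trapped.
\end{prop}

\proof Set $\p_\pm=\p_t\pm\p_x$, and denote these derivatives by subscripts. Then
$$ \f_\pm=h\mp m\,,\quad\psi_\pm=k\mp y\,,\quad\psi_{++}=\psi_{--}=k'-y'\,,\quad
\psi_{+-}=k'+y'\,,\quad\f_{+-}=h'+m'\,. $$
The expansions of $S$ along $\p_\pm$ are $n\,\psi_\pm=n\,k(\frac12)<0$. So $S$ is trapped.

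\smallskip
$(i)$ \ {\it The curvature.}

\smallskip
Write a vector as $v=\alpha\,\p_++\beta\,\p_-+v^\perp$, with $v^\perp$ tangent to the sphere, and
set $\omega=\varrho\,v^\perp$, measured with the metric of the unit sphere. Then
$g(v,v)=e^{2\f}(4\alpha\beta-|\omega|^2)$. The warped product formulas [O, Corollary 7.43] give
$$ \Ric(v,v)=n\,(A_+\alpha^2+2B\,\alpha\beta+A_-\beta^2)+C\,|\omega|^2\,, $$
where
$$ A_\pm=-\psi_{\pm\pm}-\psi_\pm^2+2\f_\pm\psi_\pm\,,\qquad
B=-\tfrac2n\,\f_{+-}-\psi_{+-}-\psi_+\psi_-\,, $$
$$ C=(n-1)\,\varrho^{-2}+\psi_{+-}+n\,\psi_+\psi_-\,. $$
Taking the trace, we find ${\rm Scal}=n\,e^{-2\f}(B-C)$, whence
$$ \Ein(v,\tilde v)=n\,(A_+\alpha\tilde\alpha+A_-\beta\tilde\beta)
+n\,C\,(\alpha\tilde\beta+\tilde\alpha\beta)-\tfrac12\big((n-2)\,C-nB\big)\,\omega\cdot\tilde\omega\,. $$
For future causal vectors, $\alpha$ and $\beta$ are non-negative and not both zero, and
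$$ |\omega\cdot\tilde\omega|\le4\sqrt{\alpha\beta\tilde\alpha\tilde\beta}
\le2\,(\alpha\tilde\beta+\tilde\alpha\beta)\,. $$
So the strict energy conditions will follow from
\begin{equation}\label{f.three}
A_\pm>0\,,\qquad B+\sqrt{A_+A_-}>0\,,\qquad 2\,C>n\,|B|\,.
\end{equation}

$(ii)$ \ {\it The first two inequalities of (\ref{f.three}).}

\smallskip
In this step the constants in $O(\cdot)$ depend on $n$ only. We have $A_\pm=A\mp D$, with
$$ A=y'-y^2+2my-k'+k\,(2h-k)\,,\qquad D=2\,(h-k)\,y+2\,k\,m\,. $$
Since $h,k,k'$ are $O(\eta)$ and $|m|\le|y|$, Lemma \ref{lem.prof} shows that for small $\eta$
$$ A\ge\tfrac1{10}\,(1+y^2)>|D|\,. $$
Thus $A_\pm>0$ and $\sqrt{A_+A_-}=\sqrt{A^2-D^2}\ge A-D^2/A$. Using $m^2\le\frac12qy^2$, we get
$$ D^2/A\ \le\ 80\,(h-k)^2+80\,k^2m^2\ \le\ 80\,(h-k)^2+\tfrac1{24}\,q\,y^2\,, $$
as soon as $40\,k^2\le\frac1{24}$. On the other hand $-\frac2n\,h'-2k'=2\eta\,e^{-t}$ and
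$\frac2n\le1$. By Lemma \ref{lem.prof} again,
$$ A+B=2my-\tfrac2n\,m'-\tfrac2n\,h'-2k'+2k\,(h-k)\ \ge\
\tfrac1{24}\,q\,y^2-3\delta+2\eta\,e^{-t}+2k\,(h-k)\,. $$
Now $2k(h-k)-80(h-k)^2$ is $\eta^2$ times a polynomial in $e^{-t}$, whose constant term is
$0.0198-0.008=0.0118$. As $3\delta=0.01\,\eta^2$, we obtain
$$ B+\sqrt{A_+A_-}\ \ge\ 0.0018\,\eta^2+\big(2\eta-O(\eta^2)\big)\,e^{-t}\,, $$
which is positive for small $\eta$.

\smallskip
$(iii)$ \ {\it The third inequality of (\ref{f.three}).}

\smallskip
Once $\eta$ and $\delta$ are fixed, the functions $B$ and $\psi_{+-}+n\psi_+\psi_-$ are bounded on
$\M$ and do not depend on $\e$. Since $(n-1)\varrho^{-2}\ge\e^{-2}$, it is enough to take $\e$
small. \fin

The parameters are now fixed, with $\eta\le1$. We measure vectors, and the operator norms of
tensors, with the Riemannian metric
$$ \|v\|^2=e^{2\f}(\dot t^2+\dot x^2)+r^2|\dot\theta|^2\,. $$
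Set $h_0=h(0)=\sup h$, and fix $0<\nu\le\frac18$ such that $4(h_0+1)\,\nu\le0.06\,\eta$. Let $\U$ be
the set of smooth metrics $\tilde g$ such that, at each point,
\begin{equation}\label{f.near}
\|\tilde g-g\|<\nu\,,\qquad\|L_{\p_t}(\tilde g-g)\|<\nu\,,
\end{equation}
which satisfy the strict energy conditions, and for which $S$ is trapped. Here $L$ is the Lie
derivative, and $\p_t$ gives the time orientation. All these conditions are open in the 2-jet of
$\tilde g$. Hence $\U$ is open in the Whitney $C^2$ topology, and it contains $g$.

\begin{theo}\label{the.main}
1) \ Every $\tilde g\in\U$ satisfies Penrose's hypotheses, as well as the strict energy conditions.

\noindent 2) \ For every $\tilde g\in\U$, every $\s>0$ and every initial condition, the relativistic
diffusion has almost surely an infinite lifetime. Almost every timelike geodesic and almost every
null geodesic is future complete.

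\noindent 3) \ For every $\tilde g\in\U$, the chronological future of each point has infinite volume.

\noindent 4) \ For the metric $g$ itself, every non-radial causal geodesic is future complete. The
set $\I$ consists exactly of the radial light rays, along which the scalar curvature blows up. It
is a submanifold of $\N$ of dimension $d$, so that Theorem \ref{the.dim} is optimal.
\end{theo}

\noindent\underline{Proof of Theorem \ref{the.main}}\quad We take the four assertions in turn.

\medskip
1) \ {\it Global hyperbolicity.}

\smallskip
Let $v$ be causal for $\tilde g$. Then $2e^{2\f}\dot t^2-\|v\|^2=g(v,v)\ge-\nu\|v\|^2$, and so
\begin{equation}\label{f.cone}
\|v\|^2\le3\,e^{2\f}\,\dot t^2\,.
\end{equation}
In particular the level sets of $t$ are spacelike, and along any causal curve $|dx/dt|\le2$ and
$|d\theta/dt|\le2/\varrho$. If $t$ stays in a compact subinterval of $]0,\infty[$, the curve is
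therefore relatively compact and has endpoints. Hence $t$ takes every positive value on each
inextendible causal curve. The level sets $\R\times\S^n$ are non-compact Cauchy hypersurfaces,
and $t$ satisfies the assumption of Proposition \ref{pr.crit}. The other hypotheses are part of
the definition of $\U$.

\medskip
2) \ {\it Almost sure completeness.}

\smallskip
We check the conditions of Proposition \ref{pr.crit} for the three motions of $\tilde g$, in three
steps. Define the energy of $v\in\X$ by $E=\tilde g(\p_t,v)$. By (\ref{f.near}) and (\ref{f.cone}),
$|E-e^{2\f}\dot t|\le\nu\,e^\f\|v\|\le2\nu\,e^{2\f}\,\dot t$. Hence
\begin{equation}\label{f.en}
\tfrac34\,e^{2\f}\,\dot t\le E\le\tfrac54\,e^{2\f}\,\dot t\,,\qquad\|v\|^2\le4\,E\,\dot t\,.
\end{equation}

$(i)$ \ {\it The energy grows slowly.}

\smallskip
The field $\p_t$ is close to being a homothety, since
\begin{equation}\label{f.lie}
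\tfrac12\,L_{\p_t}g=h\,g+(h-k)\,r^2|d\theta|^2\,.
\end{equation}
Along the geodesic flow, $\LL_0E=\frac12(L_{\p_t}\tilde g)(v,v)$. We have $h>k$, and
$\tilde g(v,v)$ equals $0$ or $1$. So (\ref{f.near}), (\ref{f.en}) and (\ref{f.lie}) give
$$ \LL_0E\ \le\ h\,\tilde g(v,v)+\big(h-k+(h_0+1)\,\nu\big)\,\|v\|^2\ \le\
h_0+\Gamma'(t)\,E\,\dot t\,, $$
where
$$ \Gamma(t):=\tfrac1{10}\,\eta t+4\,(3n+2)\,\eta\,(1-e^{-t})\,. $$
We used here that $4(h-k)=0.04\,\eta+4(3n+2)\,\eta\,e^{-t}$, and the choice of $\nu$. Set
$$ Y:=(1+E)\,e^{-\Gamma(t)}\,. $$
By (\ref{f.lin}), and since $\Gamma'\dot t\ge0$,
$$ \G Y\le e^{-\Gamma(t)}\big(h_0+\tfrac12\,d\s^2E\big)\le\big(h_0+\tfrac12\,d\s^2\big)\,Y\,. $$
This is condition $(a)$. On $\{Y\le K\}$ we have, for some constant $K_1$,
\begin{equation}\label{f.slow}
E\le K_1\,e^{\eta t/10}\,.
\end{equation}
Together with (\ref{f.en}), this gives condition $(b)$.

\smallskip
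$(ii)$ \ {\it On $\{Y\le K,\ \dot t>1\}$ the particle is deep inside a horn.}

\smallskip
On this set, (\ref{f.en}) and (\ref{f.slow}) give $\frac34e^{2\f}\le K_1e^{\eta t/10}$. By
(\ref{f.size}), there is then a constant $K_2$ such that
\begin{equation}\label{f.deep}
\tfrac13\,c\,|x|\ \ge\ \tfrac{19}{40}\,\eta t-K_2\,.
\end{equation}

$(iii)$ \ {\it The phase volume available there is finite.}

\smallskip
The covector $p=\tilde g(v,\cdot)$ has norm at most $(1+\nu)\|v\|$, which is at most $3e^{-\f}E$ by
(\ref{f.cone}) and (\ref{f.en}). Its components along $\R$ and along the unit sphere therefore satisfy
$$ |p_x|\le3E\,,\qquad|p_\theta|\le3\varrho\,E\,. $$
For given $(t,x,\theta)$, the momenta allowed by (\ref{f.slow}) thus fill a volume
$O\big(e^{d\eta t/10}\varrho^n\big)$. By (\ref{f.size}), the integral of $\varrho^n\,dx$ over the
region (\ref{f.deep}) is $O\big(e^{-19n\eta t/40}\big)$. Formula (\ref{f.liou}) now yields
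$$ \int_{\{Y\le K,\ \dot t>1\}}\dot t\;d\mu\ \le\ {\rm const}\times\int_0^\infty
\exp\Big(\frac{4d-19n}{40}\,\eta t\Big)\,dt\,. $$
This is finite because $4d-19n=4-15n<0$. So condition $(c)$ holds, and Proposition \ref{pr.crit}
proves the second assertion.

\medskip
3) \ {\it Infinite volume of the futures.}

\smallskip
By (\ref{f.near}), a curve such that $(dx/dt)^2+\varrho^2|d\theta/dt|^2\le\frac14$ is timelike for
$\tilde g$. Since $\varrho\le\e$, the future of $(t_0,x_0,\theta_0)$ contains
$$ \big\{\,t>t_0+2\,(|x_0|+1+\pi\e)\,,\ |x|<1\,\big\}\times\S^n\,. $$
The volume element of $\tilde g$ is comparable to $e^{2\f}r^n\,dt\,dx\,d\theta$, and $e^{2\f}r^n$ is
bounded below on this set. Its volume is therefore infinite.

\medskip
4) \ {\it The incomplete rays of $g$.}

\smallskip
Along a causal geodesic of $g$, the angular momentum $b=r^2|\dot\theta|$ is constant, and
$E=e^{2\f}\,\dot t\ge b/\varrho$. Suppose that $b>0$ and $\zeta<\infty$. By (\ref{f.bound}), the
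bound (\ref{f.slow}) holds along the whole geodesic. Then $\varrho\ge b\,K_1^{-1}e^{-\eta t/10}$, and
(\ref{f.size}) gives successively
$$ \tfrac13\,c\,|x|\le\tfrac1{10}\,\eta t+{\rm const}\,,\qquad
\dot t=E\,e^{-2\f}\le{\rm const}\times e^{-3\eta t/2}\,. $$
So $t$ and the velocity remain bounded, which contradicts $\zeta<\infty$.

Along a radial light ray, $E$ is constant by (\ref{f.lie}), and $|x|=t+{\rm const}$ for large $t$.
The affine length is $E^{-1}\int e^{2\f}dt$, which is finite by (\ref{f.size}), since
$\frac43c>2\eta$. Moreover $r$ and $\varrho$ go to $0$, so that
$$ {\rm Scal}=n\,e^{-2\f}(B-C)\sim-\,n(n-1)\,r^{-2}\longrightarrow-\infty\,. $$
In the unit tangent bundle of $\{t=1\}$, the radial rays are the two sections in the directions
$\pm\p_x$. They form two copies of $\R\times\S^n$, of dimension $d$.

The proof of Theorem \ref{the.main} is complete. \fin

\begin{rem}{\rm
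The statements concern the future, as Penrose's theorem does; the metric $g$ is past incomplete.
Like that theorem, they involve Einstein's equations only through energy inequalities. Our
examples are neither vacuum nor asymptotically flat. We do not know whether one of these two further
assumptions forces the diffusion to explode in the presence of a trapped surface.}
\end{rem}

\bigskip
\centerline{\Large\bf REFERENCES}
\bigskip

\begingroup\parindent=0pt\parskip=5pt

{\bf [B]} \ Bailleul I. \ {\it A probabilistic view on singularities.} J. Math. Phys. 52, 2011;
arXiv:1009.4865.

{\bf [B-F]} \ Bailleul I., Franchi J. \ {\it Non-explosion criteria for relativistic diffusions.}
Ann. Probab. 40, 2168--2196, 2012.

{\bf [C]} \ Carter B. \ {\it Global structure of the Kerr family of gravitational fields.}
Phys. Rev. 174, 1559--1571, 1968.

{\bf [D]} \ Dudley R.M. \ {\it Lorentz-invariant Markov processes in relativistic phase space.}
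Ark. Mat. 6, 241--268, 1966.

{\bf [F-LJ1]} \ Franchi J., Le Jan Y. \ {\it Relativistic diffusions.} arXiv preprint, March 2004.

{\bf [F-LJ2]} \ Franchi J., Le Jan Y. \ {\it Relativistic diffusions and Schwarzschild geometry.}
Comm. Pure Appl. Math. 60, 187--251, 2007.

{\bf [GH]} \ Garc\'{\i}a-Heveling L. \ {\it Volume singularities in general relativity.}
Lett. Math. Phys. 114, 2024.

{\bf [H-E]} \ Hawking S.W., Ellis G.F.R. \ {\it The large scale structure of space-time.}
Cambridge University Press, 1973.

{\bf [H-P]} \ Hawking S.W., Penrose R. \ {\it The singularities of gravitational collapse and
cosmology.} Proc. Roy. Soc. London A 314, 529--548, 1970.

{\bf [H-W]} \ Holzhey C.F.E., Wilczek F. \ {\it Black holes as elementary particles.}
Nuclear Phys. B 380, 447--477, 1992.

{\bf [H\"o]} \ H\"ormander L. \ {\it Hypoelliptic second order differential equations.}
Acta Math. 119, 147--171, 1967.

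{\bf [K]} \ Kunita H. \ {\it Stochastic differential equations and stochastic flows of
diffeomorphisms.} Saint-Flour XII, Lecture Notes in Math. 1097, Springer, 1984.

{\bf [L]} \ Low R.J. \ {\it The geometry of the space of null geodesics.}
J. Math. Phys. 30, 809--811, 1989.

{\bf [Le]} \ Letelier P.S. \ {\it Clouds of strings in general relativity.}
Phys. Rev. D 20, 1294--1302, 1979.

{\bf [O]} \ O'Neill B. \ {\it Semi-Riemannian geometry.} Academic Press, 1983.

{\bf [P]} \ Penrose R. \ {\it Gravitational collapse and space-time singularities.}
Phys. Rev. Lett. 14, 57--59, 1965.

{\bf [Sa]} \ Saari D.G. \ {\it Improbability of collisions in Newtonian gravitational systems.}
Trans. Amer. Math. Soc. 162, 267--271, 1971.

{\bf [Se]} \ Senovilla J.M.M. \ {\it Singularity theorems and their consequences.}
Gen. Relativity Gravitation 30, 701--848, 1998; arXiv:1801.04912.

\endgroup

\end{document}
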